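\documentclass[a4paper,11pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[The homomorphism theorem for Ces\`aro sums]{A short proof of the
homomorphism theorem for Ces\`aro sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A60, 47A35, 46J15}
\keywords{Ces\`aro sums; $(C,\alpha)$-bounded operators; Weyl differences;
convolution algebras; Horner recursion}

\begin{abstract}
Abadias, Lizama, Miana and Velasco proved that an operator whose Ces\`aro sums
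of order $\alpha>0$ are dominated by an admissible weight $\phi$ induces a
bounded homomorphism on a convolution algebra $\tau^\alpha(\phi)$, and that this
characterizes $(C,\alpha)$-bounded operators. We give a short, self-contained
proof for all $\alpha$ and all admissible $\phi$. The space $\tau^\alpha(\phi)$
is a weighted $\ell^1$-space over the basis of Ces\`aro polynomials, and the
homomorphism is the closure of polynomial evaluation. The algebra inequality for
the norm comes from computing one product of three polynomials in two ways.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex Banach space $X$ and an operator $T\in\B(X)$, and put
$\T(n)=T^n$. For $\gamma\in\R$, let $k^\gamma(n)$ be the $n$-th Taylor
coefficient of $(1-z)^{-\gamma}$. The operators
\[
\Delta^{-\alpha}\T(n)=\sum_{j=0}^n k^\alpha(n-j)T^j,\qquad n\in\N_0,
\]
are the Ces\`aro sums of $T$ of order $\alpha>0$. One calls $T$
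\emph{$(C,\alpha)$-bounded} when their norms are $O(k^{\alpha+1}(n))$.

A power bounded operator has a functional calculus $f\mapsto\sum_n f(n)T^n$ on
$\ell^1$, and it is natural to ask what takes its place when only the Ces\`aro
sums are under control. Abadias, Lizama, Miana and Velasco \cite{ALMV} answered
this question. Building on work of Gal\'e and Wawrzy\'nczyk \cite{GW} for
integer $\alpha$, and of Gal\'e and Miana \cite{GM} on the half-line, they
introduced convolution algebras $\tau^\alpha(\phi)$ whose norms involve the Weyl
difference $W^\alpha$. Their main theorem \cite[Theorem 3.5]{ALMV} says that if
$\|\Delta^{-\alpha}\T(n)\|=O(\phi(n))$, then
\[
\theta(f)=\sum_{n=0}^\infty W^\alpha f(n)\,\Delta^{-\alpha}\T(n)
\]
is a bounded algebra homomorphism on $\tau^\alpha(\phi)$. They deduced that $T$
is $(C,\alpha)$-bounded exactly when some bounded homomorphism on
$\tau^\alpha(k^{\alpha+1})$ sends $e_1$ to $T$, and that power boundedness is
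the limiting case $\alpha\to0$ \cite[Corollary 3.7]{ALMV}. This calculus has
since been applied to Katznelson--Tzafriri theorems \cite{A} and to the
fractional Poisson equation \cite{AGL}. Both papers take the algebra inequality
and the homomorphism from \cite{ALMV}, and we know of no other proof of them.

The proof in \cite{ALMV} starts from a double-sum formula for $W^\alpha(f*g)$
(Lemma 2.6 there, for whose proof the reader is referred to the integer case in
\cite{GW}). A rearrangement of triple sums then gives the algebra inequality
(Theorem 2.10), and a rearrangement of double sums gives a functional equation
for Ces\`aro sums (Theorem 3.3). A further rearrangement of triple sums combines
the formula with the functional equation to show that $\theta$ is
multiplicative.

Our purpose is to prove the same theorem without these computations. We work in
the basis of polynomials $h^\alpha_n=\sum_{j\le n}k^\alpha(n-j)z^j$ and make two
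observations.
\begin{itemize}
\item[(1)] On this basis $\theta$ is evaluation at $T$. So it is evaluation at
$T$ on all polynomials, and its multiplicativity needs no computation.
\item[(2)] The algebra inequality only has to be checked on the products
$h^\alpha_j*h^\alpha_p$. A one-line identity expands these products in the
basis, and the admissibility condition on $\phi$ turns out to be exactly the
inequality to be checked.
\end{itemize}

Several ingredients are borrowed. The polynomials $h^\alpha_n$, their recursion
and the expansion in terms of them occur in \cite{ALMV}, and for integer
$\alpha$ the polynomials go back to \cite{GW}. The product formula itself is the
functional equation of \cite[Theorem 3.3 and Remark 3.4]{ALMV}. The series we
use for $W^\alpha$ is in \cite[Section 2]{A}, and the description of
$\tau^\alpha(k^{\alpha+1})$ as an image of a weighted $\ell^1$-space is in
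\cite[Section 4]{AGL}. The recursion is Horner's rule, we telescope it as in the
classical proof of the Christoffel--Darboux formula, and extending a polynomial
calculus by density is standard. Our contribution is the short proof of the
product formula and the route through (1) and (2). No result of these papers is
assumed below.

In Section 2 we prove the product formula and construct $\tau^\alpha(\phi)$.
Section 3 contains the main theorem (Theorem \ref{main}), its converse, and the
characterizations of $(C,\alpha)$-bounded and power bounded operators. Section
4, which is not needed for these results, records two by-products.

\bigskip

\noindent\textbf{Notation.} Sequences are complex and indexed by
$\N_0=\{0,1,\dots\}$. We write $e_n$ for the unit vectors, $*$ for convolution,
and $\Delta f(n)=f(n+1)-f(n)$. For a positive sequence $\phi$, the space
$\ell^1_\phi$ has norm $\sum_n\phi(n)|f(n)|$. The space $c_{0,0}$ of finitely
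supported sequences is identified with $\C[z]$, so that $e_n=z^n$ and $*$ is the
product of polynomials. The value of a polynomial $f$ at an operator or a scalar
is written with brackets: $f[T]=\sum_jf(j)T^j$. The letter $C$ denotes constants
independent of $n$ and $f$.

\section{Ces\`aro polynomials and convolution Banach algebras}

The definition of $k^\gamma$ gives $k^0=e_0$, $k^1\equiv1$ and
\[
k^\gamma*k^\delta=k^{\gamma+\delta},\qquad
k^{\gamma+1}(n)=\prod_{i=1}^n\Bigl(1+\frac\gamma i\Bigr),
\qquad \gamma,\delta\in\R .
\]
The only fact we quote is the classical estimate
\begin{equation}\label{asym}
k^\gamma(n)\sim\frac{n^{\gamma-1}}{\Gamma(\gamma)}\quad(n\to\infty),
\qquad \gamma\ne0,-1,-2,\dots,
\end{equation}
see \cite[Vol.~I, p.~77]{Z}; for the excluded values $k^\gamma$ has finite
support. Thus for $\alpha>0$ the sequence $k^\alpha(n)$ is positive and
comparable to $(n+1)^{\alpha-1}$, and $k^{-\alpha}\in\ell^1$.

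\begin{definition}
For $\alpha>0$, the \emph{Weyl difference} is the bounded operator on $\ell^1$
given by
\[
W^\alpha f(n)=\sum_{i=0}^\infty k^{-\alpha}(i)f(n+i),
\]
and the \emph{Ces\`aro polynomials} are
$h_n=h_n^\alpha=\sum_{j=0}^nk^\alpha(n-j)z^j$, $n\in\N_0$.
\end{definition}

In \cite{ALMV}, $W^\alpha f$ is obtained by applying $(-\Delta)^m$ to
$n\mapsto\sum_ik^{m-\alpha}(i)f(n+i)$, where $m=\lfloor\alpha\rfloor+1$. This is
the same for $f\in\ell^1$, because $k^{m-\alpha}$ is bounded and
$k^{-m}*k^{m-\alpha}=k^{-\alpha}$.

Each $h_n$ is monic of degree $n$, so $(h_n)$ is a basis of $c_{0,0}$. From
$k^{-\alpha}*k^\alpha=e_0$ and $k^1*k^\alpha=k^{\alpha+1}$ we get
\begin{equation}\label{basic}
W^\alpha h_n=e_n,\qquad \|h_n\|_1=h_n[1]=k^{\alpha+1}(n).
\end{equation}

\begin{lemma}\label{product}
For all $j,p\in\N_0$,
\begin{equation}\label{prod}
h_j*h_p=\Bigl(\sum_{n=0}^j-\sum_{n=p+1}^{j+p}\Bigr)k^\alpha(n)\,h_{j+p-n}.
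\end{equation}
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Since
$z*h_n=h_{n+1}-k^\alpha(n+1)e_0$, the two ways of absorbing $z$ in the product
$z*h_{j-1}*h_p$ give
\[
h_j*h_p-k^\alpha(j)h_p=h_{j-1}*h_{p+1}-k^\alpha(p+1)h_{j-1}.
\]
So passing from $(j-1,p+1)$ to $(j,p)$ adds $k^\alpha(j)h_p$ and subtracts
$k^\alpha(p+1)h_{j-1}$. These are the term $n=j$ of the first sum and the term
$n=p+1$ of the second.
\end{proof}

The admissible weights are those of \cite[Definition 2.7]{ALMV}.

\begin{definition}
For $\alpha>0$, the class $\omega_{\alpha,loc}$ consists of the positive
sequences $\phi$ satisfying, for some $c_\phi>0$,
\begin{equation}\label{weight}
\Bigl(\sum_{n=0}^j+\sum_{n=p+1}^{j+p}\Bigr)k^\alpha(n)\,\phi(j+p-n)
\le c_\phi\,\phi(j)\phi(p),\qquad 1\le j\le p.
\end{equation}
We put $q_\phi(f)=\sum_{n}\phi(n)|W^\alpha f(n)|$.
\end{definition}

By \eqref{basic}, $q_\phi$ is a weighted $\ell^1$-norm of the coordinates in the
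basis $(h_n)$. For $j\le p$ the two ranges of summation in \eqref{prod} are
disjoint. Hence the left side of \eqref{weight} equals $q_\phi(h_j*h_p)$, and
the condition reads
\begin{equation}\label{atoms}
q_\phi(h_j*h_p)\le c_\phi\,q_\phi(h_j)\,q_\phi(h_p),\qquad 1\le j\le p.
\end{equation}

The next lemma shows that $k^{\alpha+1}$ is admissible and is, up to constants,
the smallest admissible weight. Part (ii) is only needed for general weights,
where it identifies the completion of $c_{0,0}$ with a space of sequences.

\begin{lemma}\label{weights}
Let $\alpha>0$.
\begin{itemize}
\item[(i)] The weight $\phi=k^{\alpha+1}$ satisfies \eqref{weight} with
$c_\phi=2^{\alpha+1}-1$.
\item[(ii)] For each $\phi\in\omega_{\alpha,loc}$ there is $C$ such that
$k^{\alpha+1}\le C\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Call the two sums in \eqref{weight} $A$ and $B$. Evaluating \eqref{prod} at
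$z=1$ gives $A-B=\phi(j)\phi(p)$. As $\phi$ increases, $A\le\phi(j)\phi(2p)$.
Moreover
\[
\frac{\phi(2p)}{\phi(p)}=\prod_{i=p+1}^{2p}\Bigl(1+\frac\alpha i\Bigr)
\le\exp\Bigl(\alpha\sum_{i=p+1}^{2p}\frac1i\Bigr)\le2^\alpha .
\]
Therefore $A+B=2A-\phi(j)\phi(p)\le(2^{\alpha+1}-1)\phi(j)\phi(p)$.

(ii) Fix $N$, and let $\mu$ be the minimum of $\phi(i)/(i+1)^\alpha$ over
$0\le i\le N$, attained at $i=n$. If $n=0$, then $\mu=\phi(0)$. Otherwise
\eqref{weight} with $j=p=n$ gives
\[
c_\phi\,\mu^2(n+1)^{2\alpha}=c_\phi\,\phi(n)^2
\ge\mu\sum_{i=0}^nk^\alpha(2n-i)(i+1)^\alpha\ge\delta\mu\,(n+1)^{2\alpha}.
\]
Here $\delta>0$ depends only on $\alpha$, since each $k^\alpha(2n-i)$ is
comparable to $(n+1)^{\alpha-1}$. So $\mu\ge\min\{\phi(0),\delta/c_\phi\}$ for
every $N$, and \eqref{asym} finishes the proof.
\end{proof}

For $\phi\in\omega_{\alpha,loc}$ we have $\|h_n\|_1\le C\phi(n)$, by
\eqref{basic} and Lemma \ref{weights}(ii). We may therefore define
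\[
\tau^\alpha(\phi)=\Bigl\{\sum_{n=0}^\infty c(n)h_n:\ c\in\ell^1_\phi\Bigr\}
\subset\ell^1 .
\]
The following theorem shows that this is the algebra introduced in \cite{ALMV}.

\begin{theorem}\label{algebra}
Let $\alpha>0$ and $\phi\in\omega_{\alpha,loc}$. Then
$(\tau^\alpha(\phi),q_\phi)$ is the completion of $(c_{0,0},q_\phi)$, it embeds
continuously in $\ell^1$, and each of its elements has the absolutely convergent
expansion
\begin{equation}\label{expansion}
f=\sum_{n=0}^\infty W^\alpha f(n)\,h_n .
\end{equation}
It is a Banach algebra under convolution, in the sense that
\[
q_\phi(f*g)\le M\,q_\phi(f)\,q_\phi(g),\qquad M=\max\{c_\phi,1/\phi(0)\}.
\]
\end{theorem}

\begin{proof}
If $f=\sum_nc(n)h_n$ with $c\in\ell^1_\phi$, then $W^\alpha f=c$, by
\eqref{basic} and the continuity of $W^\alpha$ on $\ell^1$. So $W^\alpha$ is an
isometry of $\tau^\alpha(\phi)$ onto $\ell^1_\phi$ taking $h_n$ to $e_n$, and
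$\|f\|_1\le Cq_\phi(f)$. This proves the first sentence.

By \eqref{atoms}, commutativity and $h_0=e_0$, we have
$q_\phi(h_j*h_p)\le M\phi(j)\phi(p)$ for all $j,p\ge0$. Hence the series
$\sum_{j,p}W^\alpha f(j)\,W^\alpha g(p)\,h_j*h_p$, whose sum in $\ell^1$ is
$f*g$, converges absolutely in $\tau^\alpha(\phi)$ to an element of norm at most
$Mq_\phi(f)q_\phi(g)$.
\end{proof}

\section{Ces\`aro sums and the polynomial calculus}

We now prove \cite[Theorem 3.5]{ALMV}, together with the exact value of the
norm. For $\lambda\neq0$ put $p_\lambda(n)=\lambda^{-n-1}$.

\begin{theorem}\label{main}
Let $\alpha>0$, $\phi\in\omega_{\alpha,loc}$ and $T\in\B(X)$, and assume that
$K=\sup_n\|\Delta^{-\alpha}\T(n)\|/\phi(n)$ is finite. Then
\[
\theta(f)=\sum_{n=0}^\infty W^\alpha f(n)\,\Delta^{-\alpha}\T(n)
\]
defines an algebra homomorphism $\theta:\tau^\alpha(\phi)\to\B(X)$ of norm $K$,
with the following properties.
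\begin{itemize}
\item[(i)] $\theta(f)=f[T]$ for $f\in c_{0,0}$. In particular
$\theta(h_n^\alpha)=\Delta^{-\alpha}\T(n)$, $\theta(e_0)=I$ and $\theta(e_1)=T$.
\item[(ii)] If $f,\Delta f\in\tau^\alpha(\phi)$, then
$T\theta(\Delta f)=(I-T)\theta(f)-f(0)I$.
\item[(iii)] If $\beta>\alpha$, $\psi\in\omega_{\beta,loc}$ and
$k^{\beta-\alpha}*\phi\le C\psi$, then
$\tau^\beta(\psi)\hookrightarrow\tau^\alpha(\phi)$ and
\[
\theta(f)=\sum_{n=0}^\infty W^\beta f(n)\,\Delta^{-\beta}\T(n),
\qquad f\in\tau^\beta(\psi).
\]
\item[(iv)] If $a>0$ and $\|T\|\le a$, then $\theta(f)=\sum_nf(n)T^n$ for
$f\in\tau^\alpha(\phi)\cap\ell^1_{a^n}$. Also,
$\theta(p_\lambda)=(\lambda-T)^{-1}$ whenever $p_\lambda\in\tau^\alpha(\phi)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly $\theta$ is linear and $\|\theta(f)\|\le Kq_\phi(f)$. By \eqref{basic},
\[
\theta(h_n)=\Delta^{-\alpha}\T(n)=h_n[T].
\]
Since $q_\phi(h_n)=\phi(n)$, this gives $\|\theta\|=K$. Since the $h_n$ span
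$c_{0,0}$, it also gives (i). Evaluation at $T$ is multiplicative on
polynomials, and polynomials are dense, so $\theta$ is multiplicative.

(ii) Apply $\theta$ to the identity $e_1*\Delta f=(e_0-e_1)*f-f(0)e_0$.

(iii) From $k^\beta=k^{\beta-\alpha}*k^\alpha$ we get
$h_n^\beta=\sum_{j\le n}k^{\beta-\alpha}(n-j)h_j^\alpha$, so
$q_\phi(h_n^\beta)=(k^{\beta-\alpha}*\phi)(n)\le C\psi(n)$. For
$f\in\tau^\beta(\psi)$, the expansion $f=\sum_nW^\beta f(n)h_n^\beta$ thus
converges absolutely in $\tau^\alpha(\phi)$, with $q_\phi(f)$ at most $C$ times
the norm of $f$ in $\tau^\beta(\psi)$. Apply $\theta$ and use (i).

(iv) The norm of $h_n$ in $\ell^1_{a^n}$ is $h_n[a]$. If $a\le1$, then
$h_n[a]\le k^{\alpha+1}(n)\le C\phi(n)$. If $a>1$, then
$h_n[a]\le(1-1/a)^{-\alpha}a^n$ and
\[
\sum_n|W^\alpha f(n)|a^n\le\|k^{-\alpha}\|_1\sum_n|f(n)|a^n<\infty .
\]
In both cases \eqref{expansion} converges absolutely in $\ell^1_{a^n}$. The map
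$g\mapsto\sum_ng(n)T^n$ is bounded on that space, and applying it to
\eqref{expansion} gives the first claim. For the second, apply $\theta$ to
$(\lambda e_0-e_1)*p_\lambda=p_\lambda*(\lambda e_0-e_1)=e_0$.
\end{proof}

\begin{remark}
In \cite{ALMV} the resolvent formula is stated for $|\lambda|>a$. It must be
read with the proviso $p_\lambda\in\tau^\alpha(\phi)$, without which
$\theta(p_\lambda)$ is undefined: for $T=0$, $a=1/2$ and $\lambda=1$ we have
$p_\lambda\notin\ell^1$. The proviso holds whenever
$\sum_n\phi(n)|\lambda|^{-n}<\infty$. Indeed, Lemma \ref{weights}(ii) then
forces $|\lambda|>1$, and comparing coefficients gives
$p_\lambda=(1-1/\lambda)^\alpha\sum_np_\lambda(n)h_n$.
\end{remark}

The converse below corresponds to \cite[Corollary 3.6]{ALMV}. We make explicit
the continuity and the condition $\theta(e_0)=I$, which are used in the proof
given there.

\begin{corollary}\label{converse}
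Let $\alpha>0$ and $\phi\in\omega_{\alpha,loc}$. Let
$\theta:\tau^\alpha(\phi)\to\B(X)$ be a bounded algebra homomorphism, and put
$T=\theta(e_1)$. Then $\|\Delta^{-\alpha}\T(n)\|\le C\phi(n)$. If
$\theta(e_0)=I$, then $\theta$ is the homomorphism of Theorem \ref{main}.
\end{corollary}

\begin{proof}
Since $\theta(e_j)=T^j$ for $j\ge1$,
\[
\Delta^{-\alpha}\T(n)=\theta(h_n)+k^\alpha(n)\bigl(I-\theta(e_0)\bigr).
\]
The bound follows from $q_\phi(h_n)=\phi(n)$ and
$k^\alpha\le k^{\alpha+1}\le C\phi$. If $\theta(e_0)=I$, the two homomorphisms
agree on every $h_n$, hence everywhere.
\end{proof}

\begin{corollary}\label{characterization}
For $T\in\B(X)$ and $\alpha>0$, conditions {\rm(i)} and {\rm(ii)} are
equivalent:
\begin{itemize}
\item[(i)] $T$ is $(C,\alpha)$-bounded;
\item[(ii)] $T=\theta(e_1)$ for a bounded algebra homomorphism
$\theta:\tau^\alpha(k^{\alpha+1})\to\B(X)$.
\end{itemize}
So are conditions {\rm(a)}, {\rm(b)} and {\rm(c)}:
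\begin{itemize}
\item[(a)] $\sup_n\|T^n\|<\infty$;
\item[(b)] $T=\theta(e_1)$ for a bounded algebra homomorphism
$\theta:\ell^1\to\B(X)$;
\item[(c)] there are algebra homomorphisms
$\theta_\alpha:\tau^\alpha(k^{\alpha+1})\to\B(X)$, $0<\alpha<1$, with
$\theta_\alpha(e_1)=T$ and $L=\sup_\alpha\|\theta_\alpha\|<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma \ref{weights}(i) we may take $\phi=k^{\alpha+1}$ in Theorem \ref{main}
and Corollary \ref{converse}. This proves that (i) and (ii) are equivalent.

Assume (a). Then $\theta(f)=\sum_nf(n)T^n$ gives (b), and Theorem \ref{main}
gives (c), because $K\le\sup_n\|T^n\|$ for every $\alpha$. Now let $n\ge1$.
Under (b), $\|T^n\|=\|\theta(e_n)\|\le\|\theta\|$. Under (c),
\[
\|T^n\|=\|\theta_\alpha(e_n)\|\le L\sum_{j=0}^nk^{\alpha+1}(j)\,|k^{-\alpha}(n-j)|,
\]
and the right side tends to $L$ as $\alpha\to0$. So each of (b) and (c) implies
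(a).
\end{proof}

\section{By-products and final comments}

\subsection{The functional equation}
Write $T_n=\Delta^{-\alpha}\T(n)$. Evaluating \eqref{prod} at $T$ gives
\[
T_nT_m=\Bigl(\sum_{u=m}^{n+m}-\sum_{u=0}^{n-1}\Bigr)k^\alpha(n+m-u)\,T_u,
\qquad n\ge1,\ m\ge0.
\]
Conversely, suppose that a sequence $(T_n)$ in $\B(X)$ with $T_0=I$ satisfies
this equation. The case $n=1$ reads
$T_{m+1}=(T_1-\alpha I)T_m+k^\alpha(m+1)I$. This is the recursion of the
polynomials $h_m$, so $T_m=h_m[T_1-\alpha I]$. We have thus also recovered
\cite[Theorem 3.3]{ALMV}.

\subsection{Sharpness}
By \eqref{atoms}, condition \eqref{weight} is necessary as well as sufficient
for $q_\phi$ to satisfy an algebra inequality on $c_{0,0}$.

For $\phi=k^{\alpha+1}$ the best constant $M$ in Theorem \ref{algebra} can be
computed. By the proof of that theorem, it is the supremum of
$R(j,p)=q_\phi(h_j*h_p)/(\phi(j)\phi(p))$ over $0\le j\le p$. As in the proof of
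Lemma \ref{weights}(i),
\[
R(j,p)=\frac2{\phi(j)}\sum_{n=0}^jk^\alpha(n)\frac{\phi(p+j-n)}{\phi(p)}-1 .
\]
Each quotient $\phi(p+m)/\phi(p)=\prod_{i=1}^m(1+\alpha/(p+i))$ is nonincreasing
in $p$. Therefore
\[
R(j,p)\le R(j,j)=\frac{k^{2\alpha+1}(2j)}{k^{\alpha+1}(j)^2}
=\prod_{i=1}^j\frac{1+\alpha/(i-\frac12)}{1+\alpha/i}.
\]
The product increases with $j$, and \eqref{asym} gives its limit. Hence the best
constant is
\[
\frac{4^\alpha\,\Gamma(\alpha+1)^2}{\Gamma(2\alpha+1)},\qquad\alpha>0 .
\]
This sharpens the bound obtained for $0<\alpha<1$ in
\cite[Theorem 2.10(iv)]{ALMV}.

\begin{thebibliography}{9}

\bibitem{A} L. Abadias. \emph{A Katznelson--Tzafriri type theorem for Ces\`aro
bounded operators.} arXiv:1506.06609.

\bibitem{AGL} L. Abadias, J. E. Gal\'e and C. Lizama. \emph{Poisson equation and
discrete one-sided Hilbert transform for $(C,\alpha)$-bounded operators.}
arXiv:2002.10122.

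\bibitem{ALMV} L. Abadias, C. Lizama, P. J. Miana and M. P. Velasco.
\emph{Ces\`aro sums and algebra homomorphisms of bounded operators.} Israel J.
Math. 216 (2016), 471--505. Our references and numbering follow the version
arXiv:1504.01357.

\bibitem{GM} J. E. Gal\'e and P. J. Miana. \emph{One-parameter groups of regular
quasimultipliers.} J. Funct. Anal. 237 (2006), 1--53.

\bibitem{GW} J. E. Gal\'e and A. Wawrzy\'nczyk. \emph{Standard ideals in
weighted algebras of Korenblyum and Wiener types.} Math. Scand. 108 (2011),
291--319.

\bibitem{Z} A. Zygmund. \emph{Trigonometric Series.} 2nd ed., Vols. I, II,
Cambridge University Press, New York, 1959.

\end{thebibliography}
\end{document}
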